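\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Monotonicity of the radial period function]{\bf Monotonicity of the radial period function \\ for polytropes and King models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A star in a spherical galaxy oscillates between two radii with a period $T(E,L)$ which depends on its energy $E$ and its squared angular momentum $L$. Monotonicity of $T$ in $E$ is a basic hypothesis in the theory of phase mixing and damping for the gravitational Vlasov--Poisson system. For the classical galaxy models, it has been observed numerically. We prove that $\partial_E T>0$ on the support of every isotropic polytrope and of every Woolley, King, and Wilson model, with no restriction on the central potential. The derivative is bounded away from zero if the galaxy has finite radius. For the King and Wilson models and for polytropes of index $n\geq 5/2$, monotonicity holds for all bounded orbits, whereas for $1<n<2$ it fails outside the support. The proofs combine a regularization of the period integral by an exact differential with phase plane estimates for the equation of the steady state.
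\end{abstract}

\maketitle

\section{Introduction}

The long-time behavior of perturbed galaxies has become an active subject of mathematical analysis \cite{HRS,HRSS1,HS,Kunze}. A stable galaxy may relax because its stars drift out of phase, or it may keep pulsating. Both scenarios are controlled by the dependence of the orbital period of a star on its energy.

The standard model of a galaxy is the gravitational Vlasov--Poisson system, written here in units with $4\pi G=1$:
\begin{equation}\label{VP}
\partial_t f+\mathbf v\cdot\nabla_{\mathbf x}f-\nabla U\cdot\nabla_{\mathbf v}f=0,\qquad \Delta U=\rho:=\int_{\mathbb R^3}f\,d\mathbf v .
\end{equation}
For a stationary density $\rho=\rho(r)$ with $r=|\mathbf x|$, we have
\[
U'(r)=\frac{m(r)}{r^2},\qquad m(r):=\int_0^r t^2\rho(t)\,dt,
\]
and every star conserves $E=\frac12|\mathbf v|^2+U(r)$ and $L=|\mathbf x\times\mathbf v|^2$. A bounded noncircular orbit moves between two turning points $r_-<r_+$, where $r_-=0$ if $L=0$. Its {\em radial period} is
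\begin{equation}\label{period}
T(E,L)=2\int_{r_-}^{r_+}\frac{dr}{\sqrt{2E-2U(r)-L/r^2}} .
\end{equation}

Isotropic steady states of \eqref{VP} have the form $f=\varphi(E_0-E)$, where $E_0$ is the cut-off energy and $\varphi(\eta)=0$ for $\eta\leq0$. The function $y:=E_0-U$ satisfies
\begin{equation}\label{ODE}
y''+\frac2r y'=-g(y),\qquad y(0)=y_0>0,\qquad y'(0)=0,
\end{equation}
where $\rho=g(y)$ is given by
\begin{equation}\label{g-def}
g(y)=4\pi\sqrt2\int_0^y\varphi(\eta)\sqrt{y-\eta}\,d\eta\quad(y>0),\qquad g(y)=0\quad (y\leq 0).
\end{equation}
The radius $R\in(0,\infty]$ of the galaxy is the first zero of $y$. The noncircular orbits which make up the galaxy are labeled by the set
\[
\mathcal S:=\left\{(E,L):\ L\geq0,\quad \inf_{r>0}\Big(U(r)+\frac{L}{2r^2}\Big)<E<E_0\right\}.
\]

Two families of steady states are classical \cite{BT}. The {\em polytropes} of index $n$ are given by
\begin{equation}\label{polytrope}
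\varphi(\eta)=\eta^{n-3/2},\qquad n>\tfrac12 ,
\end{equation}
in which case \eqref{ODE} is the Lane--Emden equation and $R<\infty$ if and only if $n<5$. The {\em lowered isothermal models} \cite{GZ} are given by
\begin{equation}\label{lowered}
\varphi(\eta)=\sum_{j=0}^\infty\frac{\eta^{j+n-3/2}}{\Gamma(j+n-1/2)},\qquad n\geq\tfrac32 .
\end{equation}
The values $n=\frac32,\frac52,\frac72$ yield the Woolley model $e^\eta$, the King model $e^\eta-1$ \cite{King}, and the Wilson model $e^\eta-1-\eta$. The first two have finite radius for every $y_0$ \cite{RR}.

Had\v zi\'c, Rein, and Straub \cite{HRS} and Kunze \cite{Kunze} showed that, for spherically symmetric perturbations, the essential spectrum of the linearization of \eqref{VP} is determined by the range of $T$ on $\mathcal S$. Their criteria for the existence of a pulsating mode depend on where $T$ is largest. Strict monotonicity of the period is a hypothesis of the quantitative phase mixing estimates in \cite{HRSS2}, and a related nondegeneracy condition is used in \cite{RS}. Monotonicity has been proven for the plane-symmetric analogue of \eqref{VP} in \cite{HRS}. It has also been proven for steady states of small mass around a point mass \cite{HRSS1,HS}, where $T$ is a perturbation of the Kepler period. For isotropic polytropes and King models, it was observed numerically by Straub \cite{Straub} and, to our knowledge, has remained an open problem. The general criteria of Schaaf \cite{Schaaf}, Chow and Wang \cite{CW}, and Chicone \cite{Chicone} are hard to apply here: the potential is not explicit, the criteria have to be checked for every $L$, and $U''''$ may be unbounded at $r=R$.

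The purpose of this work is to solve this problem. We start from the method by which Noja and Pelinovsky \cite{NP} studied standing waves on the tadpole graph (see also \cite{KMPZ}). They subtract an exact differential from the integrand of a period function, so that the derivative becomes a convergent integral whose sign follows from elementary inequalities. Their differential is built from the equilibrium of the oscillator. We build it from the two turning points and use H\'enon's variable $r^2$ \cite{Henon}. The sign of $\partial_ET$ is then controlled by one function, which depends on neither $E$ nor $L$:
\begin{equation}\label{F-def}
F(r):=r^3\left[3m(r)-r^3\rho(r)-r^4\rho'(r)\right].
\end{equation}

Our first result is a criterion for an arbitrary spherical density.

\begin{theorem}\label{theorem-criterion}
Let $\rho\geq0$ be continuous on $(0,\infty)$ with $0<m(r)<\infty$ for all $r>0$. Consider a bounded noncircular orbit with $L>0$ such that $\rho\in C^1[r_-,r_+]$, and define $\hat r\in(r_-,r_+)$ by
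\begin{equation}\label{r-hat}
\frac{3}{\hat r^2}=\frac1{r_-^2}+\frac2{r_+^2}.
\end{equation}
If $F$ is strictly increasing on $[r_-,\hat r]$ and $F\geq F(\hat r)$ on $[\hat r,r_+]$, then $\partial_ET(E,L)>0$.
\end{theorem}

If $\rho$ is $C^2$, then $F'>0$ is equivalent to the linear inequality
\begin{equation}\label{linear}
r^2\rho''+8r\rho'<3(\bar\rho-\rho),\qquad \bar\rho:=\frac{3m}{r^3}.
\end{equation}
In terms of the slope $\delta=-r\rho'/\rho$, the left-hand side equals $\rho\,[\delta(\delta-7)-r\delta']$. Hence \eqref{linear} holds whenever $\delta$ is nondecreasing with values in $(0,7]$, as it is for the Plummer, Hernquist, Jaffe, and Navarro--Frenk--White densities \cite{BT}. For a galaxy of finite radius, $\delta$ is unbounded and the equation \eqref{ODE} has to be used.

We assume that $g$ is smooth on $(0,\infty)$ with $g(0+)=0$ and $g'>0$. We call $g$ {\em admissible} if either $g$ is concave on $(0,\infty)$, or $g$ is convex and satisfies
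\begin{equation}\label{admissible}
gg''\leq(g')^2\qquad\mbox{and}\qquad \kappa(y):=\frac{yg''(y)}{g'(y)}\ \mbox{ is nondecreasing.}
\end{equation}
Appendix \ref{app-models} shows that all models \eqref{polytrope} and \eqref{lowered} are admissible with $\kappa\geq n-1$. The next theorem therefore applies to the King and Wilson models and to polytropes with $n\geq\frac52$.

\begin{theorem}\label{theorem-global}
Let $g$ be admissible with $\kappa\geq\frac32$. Then, for every $y_0>0$, we have $\partial_ET>0$ for all bounded noncircular orbits, including those with $E\geq E_0$.
\end{theorem}

In the proof, we rewrite \eqref{ODE} in scale-invariant variables and construct trapping regions in which $F'>0$. For smaller $\kappa$, the function $F$ may decrease in a layer near $r=R$, and the conclusion of Theorem \ref{theorem-global} may be false (Remark \ref{remark-sharp}). Our main result states that monotonicity always holds on the support of the steady state.

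\begin{theorem}\label{theorem-main}
Let $g$ be admissible and $y_0>0$. Then
\[
\partial_ET(E,L)>0\qquad\mbox{for every }(E,L)\in\mathcal S .
\]
If $R<\infty$, then $\inf_{\mathcal S}\partial_ET>0$. In particular, these conclusions hold for all polytropes \eqref{polytrope} and all lowered isothermal models \eqref{lowered}.
\end{theorem}

The additional ingredient is that a star with $E\leq E_0$ can reach the outer layer only on an eccentric orbit. For such an orbit, $\hat r$ lies far enough inside the galaxy for Theorem \ref{theorem-criterion} to apply.

\begin{corollary}\label{corollary}
Let $g$ be admissible and $y_0>0$.
\begin{itemize}
\item[(i)] If $R<\infty$, there is $c>0$ such that $T(E,L)\leq T(E_0,L)-c(E_0-E)$ on $\mathcal S$. Thus $T$ can attain its supremum only at the cut-off energy.
\item[(ii)] Let $f$ solve the transport equation in \eqref{VP} with the steady potential $U$. Assume that $f(0)$ is smooth, spherically symmetric, and compactly supported in the set where $(E,L)\in\mathcal S$ and $L>0$. Then, for every smooth spherically symmetric $\chi$, the integral $\int f(t)\chi\,d\mathbf x\,d\mathbf v$ converges as $t\to\infty$ faster than any power of $t^{-1}$.
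\end{itemize}
\end{corollary}

We do not treat the dependence of $T$ on $L$, anisotropic steady states, or damping for the full linearized system.

The plan of the paper is the following. Theorem \ref{theorem-criterion} is proven in Section \ref{sec-period}, Theorem \ref{theorem-global} in Section \ref{sec-phase}, and Theorem \ref{theorem-main} with its corollary in Section \ref{sec-support}. Appendix \ref{app-models} verifies admissibility of the classical models, and Appendix \ref{app-kernel} computes a kernel needed in Section \ref{sec-period}.

\section{Regularization of the period function}\label{sec-period}

This section is devoted to Theorem \ref{theorem-criterion}. We first express $\partial_ET$ as a convergent integral and then relate the sign of its integrand to $F$. Square brackets denote divided differences, e.g., $Y[a,b]=(Y(b)-Y(a))/(b-a)$.

Let $\xi=r^2$ and $Y(\xi)=\xi U(\sqrt\xi)$. Since $U''=\rho-2m/r^3$, we have
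\begin{equation}\label{Y-derivatives}
Y''(\xi)=\frac14\Big(\rho+\frac m{r^3}\Big)>0,\qquad Y'''(\xi)=-\frac{F(r)}{8\xi^4},
\end{equation}
where the second formula holds wherever $\rho$ is $C^1$. The period \eqref{period} becomes
\[
T=\int_a^b\frac{d\xi}{\sqrt{P(\xi)}},\qquad P(\xi):=2E\xi-2Y(\xi)-L,\qquad a:=r_-^2,\quad b:=r_+^2 .
\]
As $P$ is strictly concave, its zeros $a$ and $b$ are simple, and
\begin{equation}\label{factor}
P=\omega A,\qquad \omega(\xi):=(\xi-a)(b-\xi),\qquad A(\xi):=2Y[a,b,\xi]>0 .
\end{equation}
Only two derivatives of $Y$ are needed for $A$ to be $C^1$ in $(\xi,a,b)$ when $a<b$. Indeed, $A=P[a,\xi]/(b-\xi)$ away from $b$ and $A=-P[\xi,b]/(\xi-a)$ away from $a$. If $L=0$, we assume in addition that $\rho$ is continuous at $r=0$, so that $Y$ is $C^2$ up to $\xi=0$.

\begin{lemma}\label{lemma-derivative}
Let $G(\xi):=\xi A(\xi)^{-3/2}$ and let $\ell$ be the affine function which agrees with $G$ at $a$ and $b$. Then
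\begin{equation}\label{derivative}
\partial_ET=\int_a^b\frac{\ell(\xi)-G(\xi)}{\omega(\xi)^{3/2}}\,d\xi=\int_0^\pi G[a,b,\xi(\theta)]\,d\theta=:I(a,b),
\end{equation}
where $\xi(\theta)=\frac12(a+b)-\frac12(b-a)\cos\theta$.
\end{lemma}

\begin{proof}
The representation $T=\int_0^\pi A(\xi(\theta))^{-1/2}d\theta$ can be differentiated in $E$ under the integral sign. At fixed $\theta$, we have $\partial_E\xi=\sigma(\xi)$, where $\sigma$ is the affine function with
\[
\sigma(a)=\partial_Ea=-\frac{2a}{P'(a)},\qquad \sigma(b)=\partial_Eb=-\frac{2b}{P'(b)} .
\]
Write the integrand as $\frac12(b-a)P^{-1/2}\sin\theta$. The derivative of $\log(b-a)$ is $\sigma'$ and that of $P(\xi(\theta))$ is $2\xi+\sigma P'$. Returning to the variable $\xi$, we find
\begin{equation}\label{exact}
\partial_ET=\int_a^b\left[\frac{d}{d\xi}\Big(\frac{\sigma}{\sqrt P}\Big)-\frac{\xi}{P^{3/2}}\right]d\xi .
\end{equation}

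If $\psi\in C^1[a,b]$ vanishes at $a$ and $b$, then so does $\psi/\sqrt P$, and the exact differential $d(\psi/\sqrt P)$ has zero integral. Hence $\sigma$ can be replaced in \eqref{exact} by any $C^1$ function with the same end values. Since $P'(a)=(b-a)A(a)$ and $P'(b)=-(b-a)A(b)$, one such function is $\lambda\sqrt A$, where $\lambda$ is affine with
\[
\lambda(a)=-\frac{2G(a)}{b-a},\qquad\lambda(b)=\frac{2G(b)}{b-a}.
\]
For this choice, the first term in \eqref{exact} is
\[
\frac d{d\xi}\Big(\frac\lambda{\sqrt\omega}\Big)=\frac{\lambda'\omega-\frac12\lambda\omega'}{\omega^{3/2}} .
\]
The quadratic terms in the numerator cancel, and its values at $a$ and $b$ are $G(a)$ and $G(b)$. Thus the numerator is $\ell$, which gives the first equality in \eqref{derivative}. The second follows from $\ell-G=\omega\,G[a,b,\xi]$ and $d\theta=d\xi/\sqrt\omega$.
\end{proof}

Radial orbits can be treated at once.

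\begin{lemma}\label{lemma-radial}
If $\rho$ is continuous and nonincreasing on $[0,\infty)$ and strictly decreasing near $0$, then $I(0,b)>0$ for every $b>0$.
\end{lemma}

\begin{proof}
By \eqref{Y-derivatives}, $Y''$ is strictly decreasing. So is $A$, since $2Y[0,b,\xi]$ is an average of $Y''(t_1b+t_2\xi)$ over a fixed triangle of weights $(t_1,t_2)$. Therefore $G[0,b,\xi]=(A^{-3/2})[b,\xi]>0$ for $\xi<b$.
\end{proof}

For $a>0$, we pass to the variable $s=1/\xi$, which ranges between $\alpha:=1/b$ and $\beta:=1/a$.

\begin{lemma}\label{lemma-chord}
If the function $s\mapsto A(1/s)$ lies strictly above its chord on $(\alpha,\beta)$, then $I(a,b)>0$.
\end{lemma}

\begin{proof}
The assumption means that $A>A_0$ on $(a,b)$, where $A_0(\xi)=c_0+c_1/\xi$ agrees with $A$ at $a$ and $b$. The function $A_0$ is positive on $[a,b]$, and
\[
\big(\xi A_0^{-3/2}\big)''=\tfrac{15}4c_1^2\xi^{-3}A_0^{-7/2}\geq0 .
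\]
Hence $G<\xi A_0^{-3/2}\leq\ell$ on $(a,b)$, and the integrand in \eqref{derivative} is positive.
\end{proof}

\begin{lemma}\label{lemma-kernel}
Under the assumptions of Theorem \ref{theorem-criterion}, the function $s\mapsto A(1/s)$ lies strictly above its chord on $(\alpha,\beta)$.
\end{lemma}

\begin{proof}
Let $Z(s):=s^2Y(1/s)$. By \eqref{Y-derivatives},
\[
Z'''(s)=-s^{-4}Y'''(1/s)=\tfrac18F(s^{-1/2}).
\]
Multiplication of \eqref{factor} by $s^2$ gives
\[
2Es-Ls^2-2Z(s)=ab\,(s-\alpha)(\beta-s)A(1/s),
\]
so that $ab\,A(1/s)=L+2Z[\alpha,\beta,s]$. This function is above its chord at $s\in(\alpha,\beta)$ exactly when its slope over $[\alpha,s]$ exceeds its slope over $[s,\beta]$, that is, when
\[
J:=Z[\alpha,\alpha,s,\beta]-Z[\alpha,s,\beta,\beta]>0 .
\]
Write $s=\alpha+\tau(\beta-\alpha)$ and $r(t):=(\alpha+t(\beta-\alpha))^{-1/2}$. The function $r(t)$ decreases from $r_+$ to $r_-$ on $[0,1]$, and $r(\frac13)=\hat r$. By Proposition \ref{prop-kernel},
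\[
J=\frac1{16}\int_0^1K_\tau(t)\left[F(r(t))-F(r(t_\tau))\right]dt,
\]
where $t_\tau>\frac13$, and $K_\tau$ is positive on $(0,t_\tau)$ and negative on $(t_\tau,1)$. Since $r(t_\tau)<\hat r$, the assumptions on $F$ imply that the bracket has the same sign as $K_\tau$. Hence $J>0$.
\end{proof}

Theorem \ref{theorem-criterion} follows from Lemmas \ref{lemma-derivative}, \ref{lemma-chord}, and \ref{lemma-kernel}.

\section{Phase plane estimates for the steady states}\label{sec-phase}

We now determine where $F$ increases and prove Theorem \ref{theorem-global}. Let $y$ solve \eqref{ODE} with an admissible $g$. Since $y'=-m/r^2$, both $y$ and $\rho$ are strictly decreasing on $(0,R)$. If $R=\infty$, then $y\to0$ as $r\to\infty$, since a positive limit would give $m\geq cr^3$. Thus every orbit with $E<E_0$ is bounded.

On $(0,R)$, we use the homology variables of stellar structure theory \cite{Chandra},
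\[
u:=\frac{r^3\rho}{m},\qquad \nu:=\frac{m}{ry},
\]
together with
\[
z:=3-u,\qquad q:=r^2g'(y),\qquad p:=\kappa(y)\nu=\frac{g''(y)}{g'(y)}\,\frac mr .
\]
The variables $u$ and $z$ take values in $(0,3)$, and $z,q,p,\nu\to0$ as $r\to0$. With $D:=r\frac{d}{dr}$, we have
\begin{equation}\label{system}
Dz=q-uz,\qquad Dq=q(2-p),\qquad D\nu=\nu(u-1+\nu).
\end{equation}
Since $-r^4\rho'=mq$ and $Dm=um$, it follows from \eqref{F-def} and \eqref{system} that
\begin{equation}\label{Lambda}
F=r^3m\,(z+q),\qquad DF=r^3m\,\Lambda,\qquad \Lambda:=3z+q(6+u-p).
\end{equation}
In particular, $\Lambda>0$ wherever $p\leq6$. This is the case on all of $(0,R)$ if $g$ is concave. In the next four lemmas, $g$ is convex and satisfies \eqref{admissible}.

\begin{lemma}\label{lemma-inequalities}
Let $r_*\in(0,R)$ and $0<k\leq\kappa(y(r_*))$. Then, on $(0,r_*]$,
\begin{equation}\label{inequalities}
\frac{k}{k+1}\,q\leq up\leq q,\qquad Dp\leq q-p+\frac{p^2}k .
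\end{equation}
\end{lemma}

\begin{proof}
We have $up/q=gg''/(g')^2$, which is at most $1$. Monotonicity of $\kappa$ gives
\[
yg'(y)=\int_0^y(1+\kappa(t))g'(t)\,dt\leq(1+\kappa(y))g(y),
\]
so that $gg''/(g')^2=\kappa g/(yg')\geq\kappa/(1+\kappa)$. The function $\kappa(y(r))$ is nonincreasing in $r$, and hence at least $k$ on $(0,r_*]$. This proves the first assertion. It also shows that $Dp\leq\kappa D\nu=up-p+p^2/\kappa$, which yields the second.
\end{proof}

\begin{lemma}\label{lemma-parabola}
Let $(\gamma,c)$ be one of the pairs $(0,0)$, $(\frac9{20},\frac54)$, $(\frac35,\frac{10}7)$. If $up\geq\gamma q$ on $(0,r_*]$, then
\[
q\leq5z-cz^2\qquad\mbox{on }(0,r_*].
\]
\end{lemma}

\begin{proof}
Let $Q:=z(5-cz)$. By \eqref{system},
\[
D(q-Q)\leq\Phi(q):=2q-\frac{\gamma q^2}u-(5-2cz)(q-uz).
\]
Substituting $q=Q$ and $u=3-z$, we obtain
\[
\Phi(Q)=-\frac{z^2}u\Big\{\gamma(5-cz)^2+(3-z)\big(5-7c+2c(c-1)z\big)\Big\}.
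\]
In the three cases, the expression in braces equals $5u$, $\frac5{64}z^2$, and $\frac5{49}z$, so $\Phi(Q)<0$. Since $c\leq\frac53$, we have $Q/u\geq\frac53z$. Therefore, for $q\geq Q$,
\[
\Phi'(q)=-3+2cz-\frac{2\gamma q}u\leq-3+\Big(2c-\frac{10}3\gamma\Big)z<0,
\]
because the coefficient of $z$ is $0$, $1$, or $\frac67$. Thus $q-Q$ is decreasing wherever it is positive. As $q-Q\to0$ for $r\to0$, it is never positive.
\end{proof}

The next lemma shows that $q$ is small when $p$ is large.

\begin{lemma}\label{lemma-decay}
Let $r_*$ and $k$ be as in Lemma \ref{lemma-inequalities}. Assume that $q\leq B$ on $(0,r_*]$, where $B\geq\max(2,k)$. If $p(r_*)\geq B$, then at $r=r_*$
\begin{equation}\label{decay}
q\leq Be^{-kH_B(p)},\qquad H_B(p):=\log\frac pB+\frac2p+\frac12-\frac4B+\frac2{B^2}.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{inequalities}, $Dp\leq B-p+p^2/k\leq\max(p,B)^2/k$, where $k\leq B$ is used if $p\leq B$. For $p\geq2$, define
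\[
H(p):=\int_2^p\frac{t-2}{\max(t,B)^2}\,dt,
\]
which coincides with $H_B(p)$ for $p\geq B$. Wherever $p\geq2$, we have
\[
D\big(\log q+kH(p)\big)=2-p+kH'(p)\,Dp\leq0 .
\]
Since $p\to0$ as $r\to0$, there is a last point in $(0,r_*]$ at which $p=2$. At this point $\log q+kH(p)\leq\log B$, and \eqref{decay} follows.
\end{proof}

\begin{lemma}\label{lemma-sign}
We have $\Lambda>0$ at every point $r_*\in(0,R)$ at which $\kappa(y)\geq\frac32$ or $\nu\leq\frac{22}3$.
\end{lemma}

\begin{proof}
All quantities are evaluated at $r_*$. We may assume that $p>6$. Since $p=\kappa\nu$, either alternative then implies $\kappa>\frac9{11}$. By Lemmas \ref{lemma-inequalities} and \ref{lemma-parabola} with $\gamma=\frac9{20}$,
\begin{equation}\label{q-five}
q\leq\tfrac54z(1+u)\leq5\qquad\mbox{on }(0,r_*].
\end{equation}
If $p\leq8$, this gives
\[
\frac\Lambda q\geq\frac{12}{5(1+u)}+u-2\geq2\sqrt{\frac{12}5}-3>0 .
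\]
Let $p>8$. As $u\leq q/p<q/8$, we have
\[
\Lambda\geq9-3u-q(p-6)\geq9-q\Big(p-\frac{45}8\Big),
\]
and it remains to show that $q(p-\frac{45}8)<9$.

Suppose first that $\kappa\geq\frac32$. Lemma \ref{lemma-parabola} with $\gamma=\frac35$ gives $q\leq\frac{35}8$ on $(0,r_*]$. Lemma \ref{lemma-decay} with $k=\frac32$ and $B=\frac{35}8$ gives
\[
q\leq B^{5/2}\exp\Big(\frac6B-\frac34-\frac3{B^2}\Big)p^{-3/2}e^{-3/p}<64\,p^{-3/2}e^{-3/p},
\]
the exact constant being $63.71\ldots$ Put $t=1/p$ and use the inequality $x\leq\frac34e^{4x/3-1}$ with $x=1-\frac{45}8t$. We obtain
\[
q\Big(p-\frac{45}8\Big)\leq48e^{1/3}\sqrt t\,e^{-21t/2}\leq\frac{48}{\sqrt{21}}\,e^{-1/6}<8.87 .
\]

Suppose now that $\kappa<\frac32$ and $\nu\leq\frac{22}3$. We apply Lemma \ref{lemma-decay} with $B=5$ and $k=\kappa\geq\frac3{22}p$. Since $\log(p/5)\geq\log2+1-10/p$, we have
\[
pH_5(p)=p\log\frac p5+2-\frac{11}{50}p\geq\Big(\log2+\frac{39}{50}\Big)p-8\geq\frac{22}{15}p-8>0 .
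\]
Hence $kH_5(p)\geq\frac p5-\frac{12}{11}$, and
\[
q\Big(p-\frac{45}8\Big)\leq5\Big(p-\frac{45}8\Big)e^{12/11-p/5}\leq25\,e^{-91/88}<8.89 .
\]
In both cases $\Lambda>0$.
\end{proof}

Assume that $\kappa\geq\frac32$ everywhere. By \eqref{Lambda} and Lemma \ref{lemma-sign}, $F$ is strictly increasing on $(0,R)$. Moreover, $g'(y)=\mathcal O(y^{3/2})$ as $y\to0$. So if $R<\infty$, then $\rho$ is $C^1$ across $r=R$, the function $F$ is continuous there, and $F(r)=3m(R)r^3$ for $r\geq R$. Thus $F$ is strictly increasing on $(0,\infty)$. Theorem \ref{theorem-criterion} for $L>0$ and Lemma \ref{lemma-radial} for $L=0$ complete the proof of Theorem \ref{theorem-global}.

\section{Period $T$ versus energy $E$ on the support}\label{sec-support}

It remains to prove Theorem \ref{theorem-main} and Corollary \ref{corollary}. We express the condition $E\leq E_0$ through the function
\[
h(\xi):=\xi\,y(\sqrt\xi)=E_0\xi-Y(\xi),
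\]
which is strictly concave and vanishes at $0$. Since $P=2(E-E_0)\xi+2h-L$ vanishes at $a$ and $b$, we have
\begin{equation}\label{slope}
h[a,b]=E_0-E .
\end{equation}
An orbit with $L>0$ and $E\leq E_0$ thus satisfies $h(b)\geq h(a)>0$, and so $r_+<R$.

If $\Lambda>0$ on $(0,R)$, then Theorem \ref{theorem-criterion} applies to all such orbits. Otherwise $g$ is convex and $\Lambda$ has a first zero $r_1\in(0,R)$. Then $F$ is strictly increasing on $(0,r_1]$ and, by Lemma \ref{lemma-sign},
\begin{equation}\label{nu-one}
\nu(r_1)>\frac{22}3 .
\end{equation}
The next two lemmas concern this situation. The first one limits the decrease of $F$ beyond $r_1$.

\begin{lemma}\label{lemma-floor}
Let $r_2:=\frac23r_1$. Then $F\geq F(r_2)$ on $[r_2,R)$.
\end{lemma}

\begin{proof}
Only $r>r_1$ has to be considered. Let $F_0:=r^3mz=r^3(3m-r^3\rho)$. Lemma \ref{lemma-parabola} with $\gamma=0$ gives $q\leq 5z$, hence
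\[
0<F_0\leq F\leq6F_0 .
\]
Differentiation gives $DF_0=2F_0+F$. Thus $F_0$ is increasing, and on $[r_2,r_1]$ we have $(r^{-2}F_0)'=r^{-3}F\geq r^{-3}F(r_2)$. Integrating this inequality, we get
\[
F_0(r_1)\geq\frac94F_0(r_2)+\frac58F(r_2)\geq\Big(\frac38+\frac58\Big)F(r_2).
\]
For $r>r_1$, it follows that $F(r)\geq F_0(r)\geq F_0(r_1)\geq F(r_2)$.
\end{proof}

\begin{lemma}\label{lemma-eccentric}
If a noncircular orbit with $L>0$ and $E\leq E_0$ satisfies $r_+>r_1$, then $\hat r<r_2$.
\end{lemma}

\begin{proof}
The function $w:=ry$ satisfies $w''=-(g(y)/y)\,w$ on $(0,R)$, with $w(0)=0$ and $rw'/w=1-\nu$. It is concave, so it lies below its tangent at $r_1$. By \eqref{nu-one},
\begin{equation}\label{R-bound}
r_+<R\leq r_1+\frac{r_1}{\nu(r_1)-1}<\frac{22}{19}\,r_1 .
\end{equation}

To bound $r_-$, we compare $w$ with $w_0(r):=\sin(\vartheta r/r_1)$, where $\vartheta\in(\frac\pi2,\pi)$ is defined by $\vartheta\cot\vartheta=1-\nu(r_1)$. The Wronskian $W=w'w_0-ww_0'$ vanishes at $0$ and at $r_1$, and
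\[
W'=\Big(\frac{\vartheta^2}{r_1^2}-\frac{g(y)}y\Big)ww_0 .
\]
The factor in parentheses is nondecreasing in $r$, because $g$ is convex with $g(0)=0$. Hence $W\leq0$ on $[0,r_1]$, and $w/w_0$ is nonincreasing there. As $h(r^2)=rw(r)$, we conclude that
\begin{equation}\label{sine}
h(t^2r_1^2)\geq\frac{t\sin(t\vartheta)}{\sin\vartheta}\,h(r_1^2),\qquad 0<t<1 .
\end{equation}
The function $\vartheta\cot\vartheta$ is decreasing, and its value at $\pi-0.41$ is $-6.28\ldots>-\frac{19}3$. By \eqref{nu-one}, $\vartheta>\pi-0.41$, and so $\sin\vartheta<0.4$. For $t=0.435$, we have $1.188<t\vartheta<\frac\pi2$, and so $t\sin(t\vartheta)>0.435\cdot0.927>0.4$. With this $t$, inequality \eqref{sine} gives
\[
h[t^2r_1^2,r_1^2]<0 .
\]

If we had $r_-\geq tr_1$, then $r_+>r_1$ and concavity of $h$ would imply $h[a,b]\leq h[t^2r_1^2,r_1^2]<0$, contrary to \eqref{slope}. Therefore $r_-<0.435\,r_1$. Together with \eqref{r-hat} and \eqref{R-bound}, this yields
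\[
\frac{3r_1^2}{\hat r^2}>\frac1{0.435^2}+2\Big(\frac{19}{22}\Big)^2>6.77>\frac{27}4 ,
\]
which is the assertion.
\end{proof}

If $r_+\leq r_1$, then $F$ is strictly increasing on $[r_-,r_+]$. If $r_+>r_1$, then Lemmas \ref{lemma-floor} and \ref{lemma-eccentric} show that $F$ is strictly increasing on $[r_-,\hat r]$ and that $F\geq F(\hat r)$ on $[\hat r,r_+]$. By Theorem \ref{theorem-criterion} and Lemma \ref{lemma-radial}, we obtain
\begin{equation}\label{positive}
\partial_ET>0\quad\mbox{for every bounded noncircular orbit with }E\leq E_0 .
\end{equation}
This is the first assertion of Theorem \ref{theorem-main}. The following lemma gives the second.

\begin{lemma}\label{lemma-uniform}
If $R<\infty$, then $\inf_{\mathcal S}\partial_ET>0$.
\end{lemma}

\begin{proof}
By \eqref{slope}, the pairs $(a,b)$ arising from $\mathcal S$ belong to the compact set
\[
\mathcal K:=\{(a,b):\ 0\leq a\leq b\leq R^2,\quad h[a,b]\geq0\},
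\]
where $h[a,a]=h'(a)$. It suffices to show that the function $I$ in \eqref{derivative} is continuous and positive on $\mathcal K$.

At points with $a<b$, continuity follows from $Y\in C^2[0,R^2]$. Every such point corresponds to an orbit with $E\leq E_0$, so positivity follows from \eqref{positive}.

Let $(a,a)\in\mathcal K$. Since $h'(R^2)<0$, we have $a<R^2$. The function $y$ is smooth and even in $r$ on $(-R,R)$, so $Y$ is smooth on $[0,R^2)$. Hence $I$ is continuous at $(a,a)$, and $I(a,a)=\frac\pi2G''(a)$, where
\[
G''=\tfrac{15}4\,\xi A^{-7/2}(A')^2-\tfrac32A^{-5/2}(2A'+\xi A'').
\]
At $\xi=a$ we have $A=Y''$, $A'=\frac13Y'''$, and $A''=\frac16Y''''$. If $a=r^2>0$, then \eqref{Y-derivatives} gives
\begin{equation}\label{circular}
\frac2\pi I(a,a)=\frac5{12}\,\frac{a\,(Y''')^2}{(Y'')^{7/2}}+\frac{F'(r)}{64\,r^7\,(Y'')^{5/2}} .
\end{equation}
The condition $h'(a)=y(1-\nu/2)\geq0$ means that $\nu\leq2$. Therefore $F'(r)>0$, by Lemma \ref{lemma-sign} if $g$ is convex and by \eqref{Lambda} if $g$ is concave. If $a=0$, then $G''(0)=-Y'''(0)\,Y''(0)^{-5/2}$. This is positive, since the expansion $\rho=g(y_0)-\frac16g(y_0)g'(y_0)\xi+\mathcal O(\xi^2)$ yields $Y'''(0)=-\frac1{20}g(y_0)g'(y_0)$.
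\end{proof}

\begin{remark}\label{remark-sharp}
The restriction to $\mathcal S$ in Theorem \ref{theorem-main} cannot be dropped. For a polytrope with $1<n<2$, we have $\rho''\to+\infty$ as $r\uparrow R$, while $\rho$ and $\rho'$ stay bounded. Thus $F'\to-\infty$, and \eqref{circular} shows that $\partial_ET<0$ for nearly circular orbits just inside the surface of the galaxy. These orbits have $E>E_0$.
\end{remark}

\begin{proof}[Proof of Corollary \ref{corollary}]
Part (i) follows by integrating the bound of Lemma \ref{lemma-uniform} in $E$ at fixed $L$.

For (ii), we use the standard argument of nonstationary phase. Let $\psi\in\mathbb R/\mathbb Z$ be the time elapsed since the passage through $r_-$, divided by $T$. On the support of $f$, spherically symmetric smooth functions are smooth functions of $(\psi,E,L)$, and the volume element is $4\pi^2T\,d\psi\,dE\,dL$. The flow is $\psi\mapsto\psi+t/T$. If $f_j$ and $\chi_j$ are the Fourier coefficients of $f(0)$ and $\chi$ in $\psi$, then
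\[
\int f(t)\chi\,d\mathbf x\,d\mathbf v=4\pi^2\sum_{j\in\mathbb Z}\iint f_j\,\chi_{-j}\,e^{-2\pi ijt/T}\,T\,dE\,dL .
\]
The term with $j=0$ is constant. The amplitudes are supported in a fixed compact set, on which $\partial_E(1/T)\neq0$, and they decay rapidly in $j$ together with their derivatives. Integrating by parts $N$ times in $E$, we find that the remaining terms sum to $\mathcal O(t^{-N})$.
\end{proof}

\appendix

\section{Admissibility of the classical models}\label{app-models}

\begin{proposition}
The functions $g$ obtained from \eqref{polytrope} and \eqref{lowered} are admissible and satisfy $\kappa\geq n-1$.
\end{proposition}

\begin{proof}
For a polytrope, $g(y)=c_ny^n$ with $c_n>0$ and $\kappa=n-1$. This function is concave for $n\leq1$, and it is convex and satisfies \eqref{admissible} for $n>1$.

For \eqref{lowered}, termwise integration in \eqref{g-def} gives
\[
\frac{g(y)}{(2\pi)^{3/2}}=\sum_{j=0}^\infty\frac{y^{j+n}}{\Gamma(j+n+1)}=\frac{e^y}{\Gamma(n)}\int_0^y\phi(t)\,dt,\qquad \phi(t):=e^{-t}t^{n-1}.
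\]
Thus $g'$ is a sum of the powers $y^{j+n-1}$ with positive coefficients. With the terms of this sum as weights, $\kappa$ is the mean of the exponents and $y\kappa'$ is their variance. Hence $\kappa\geq n-1>0$ and $\kappa'\geq0$.

Since $\phi'/\phi$ is decreasing, we have
\[
\phi(y)=\int_0^y\phi'(t)\,dt\geq\frac{\phi'(y)}{\phi(y)}\int_0^y\phi(t)\,dt .
\]
This says that $\log\int_0^y\phi$ is concave. So is $\log g$, that is, $gg''\leq(g')^2$.
\end{proof}

\section{Computation of the kernel $K_\tau$}\label{app-kernel}

The following is a special case of the representation of divided differences by B-splines \cite{deBoor}. We need the location of the zero of the kernel, so we include the computation.

\begin{proposition}\label{prop-kernel}
For $\tau\in(0,1)$ and $\zeta\in C^3[0,1]$, we have
\[
\zeta[0,0,\tau,1]-\zeta[0,\tau,1,1]=\frac12\int_0^1K_\tau(t)\,\zeta'''(t)\,dt ,
\]
where $\int_0^1K_\tau\,dt=0$. There is $t_\tau\in(\frac13,\frac23)$ such that $K_\tau>0$ on $(0,t_\tau)$ and $K_\tau<0$ on $(t_\tau,1)$.
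\end{proposition}

\begin{proof}
The left-hand side vanishes on polynomials of degree at most three. By Taylor's formula, the representation holds with $K_\tau(t)$ equal to the left-hand side evaluated on $x\mapsto(x-t)_+^2$. The choice $\zeta(x)=x^3$ shows that $K_\tau$ has zero integral. For $t\geq\tau$, only the node $1$ contributes, and
\[
K_\tau(t)=\frac{(1-t)^2}{1-\tau}-\frac{d}{dx}\bigg|_{x=1}\frac{(x-t)^2}{x(x-\tau)}=\frac{1-t}{1-\tau}\Big(\frac{1-t}{1-\tau}-2t\Big).
\]
The reflection $x\mapsto1-x$ gives $K_\tau(t)=-K_{1-\tau}(1-t)$. Thus, for $t\leq\tau$,
\[
K_\tau(t)=\frac t\tau\Big(2-2t-\frac t\tau\Big).
\]
It follows that $K_\tau$ changes sign exactly once in $(0,1)$, from positive to negative. The zero is $t_\tau=1/(3-2\tau)$ if $\tau\leq\frac12$, and $t_\tau=2\tau/(1+2\tau)$ if $\tau\geq\frac12$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BT} J. Binney and S. Tremaine, {\em Galactic Dynamics}, 2nd ed., Princeton University Press, 2008.

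\bibitem{deBoor} C. de Boor, {\em A Practical Guide to Splines}, revised ed., Springer, 2001.

\bibitem{Chandra} S. Chandrasekhar, {\em An Introduction to the Study of Stellar Structure}, University of Chicago Press, 1939.

\bibitem{Chicone} C. Chicone, The monotonicity of the period function for planar Hamiltonian vector fields, {\em J. Differential Equations} {\bf 69} (1987), 310--321.

\bibitem{CW} S.-N. Chow and D. Wang, On the monotonicity of the period function of some second order equations, {\em \v Casopis P\v est. Mat.} {\bf 111} (1986), 14--25.

\bibitem{GZ} M. Gieles and A. Zocchi, A family of lowered isothermal models, {\em Mon. Not. R. Astron. Soc.} {\bf 454} (2015), 576--592.

\bibitem{HRSS1} M. Had\v zi\'c, G. Rein, M. Schrecker, and C. Straub, Damping versus oscillations for a gravitational Vlasov--Poisson system, arXiv:2301.07662.

\bibitem{HRSS2} M. Had\v zi\'c, G. Rein, M. Schrecker, and C. Straub, Quantitative phase mixing for Hamiltonians with trapping, arXiv:2405.17153.

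\bibitem{HRS} M. Had\v zi\'c, G. Rein, and C. Straub, On the existence of linearly oscillating galaxies, {\em Arch. Ration. Mech. Anal.} {\bf 243} (2022), 611--696.

\bibitem{HS} M. Had\v zi\'c and M. Schrecker, On quantitative linear gravitational relaxation, preprint (2025).

\bibitem{Henon} M. H\'enon, L'amas isochrone I, {\em Ann. Astrophys.} {\bf 22} (1959), 126--139.

\bibitem{KMPZ} A. Kairzhan, R. Marangell, D.E. Pelinovsky, and K.L. Xiao, Standing waves on a flower graph, {\em J. Differential Equations} {\bf 271} (2021), 719--763.

\bibitem{King} I.R. King, The structure of star clusters. III. Some simple dynamical models, {\em Astron. J.} {\bf 71} (1966), 64--75.

\bibitem{Kunze} M. Kunze, {\em A Birman--Schwinger Principle in Galactic Dynamics}, Birkh\"auser, 2021.

\bibitem{NP} D. Noja and D.E. Pelinovsky, Standing waves of the quintic NLS equation on the tadpole graph, {\em Calc. Var. Partial Differential Equations} {\bf 59} (2020), 173; arXiv:2001.00881.

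\bibitem{RR} T. Ramming and G. Rein, Spherically symmetric equilibria for self-gravitating kinetic or fluid models in the nonrelativistic and relativistic case: a simple proof for finite extension, {\em SIAM J. Math. Anal.} {\bf 45} (2013), 900--914.

\bibitem{RS} P. Rioseco and O. Sarbach, Phase space mixing in an external gravitational central potential, {\em Class. Quantum Grav.} {\bf 37} (2020), 195027.

\bibitem{Schaaf} R. Schaaf, A class of Hamiltonian systems with increasing periods, {\em J. Reine Angew. Math.} {\bf 363} (1985), 96--109.

\bibitem{Straub} C. Straub, Numerical experiments on stationary, oscillating, and damped spherical galaxy models, {\em Physica D} {\bf 470} (2024), 134351.

\end{thebibliography}

\end{document}
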